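\documentclass[a4paper,USenglish,cleveref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb,stmaryrd}

\title{Set interpretations between trees reflect regularity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\subtitle{(and tree-automatic orders have decidable MSO theories)}
\titlerunning{Set interpretations between trees reflect regularity}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Transducers}
\keywords{set interpretations, Hennie machines, automatic structures}

\newcommand{\THM}{\mathsf{THM}}
\newcommand{\twt}{\mathsf{TWT}}
\newcommand{\mso}{\mathsf{MSO}}
\newcommand{\msot}{\mathsf{MSOT}}
\newcommand{\msosi}{\mathsf{MSO}\text{-}\mathsf{SI}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
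\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\plug}{\mathtt{plug}}
\newcommand{\call}[3]{\langle #1;\,#2,#3\rangle}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\desc}{desc}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\val}{val}

\begin{document}
\maketitle

\begin{abstract}
In an $\mso$ set interpretation, each output node is a tuple of sets of input
nodes. We prove that the tree-to-tree functions defined in this way are exactly
those computed by a tree-to-tree Hennie machine followed by an $\mso$
transduction. No assumption is made on their growth. In particular, inverse
images of regular languages under these functions are regular, as was recently
shown for strings.

The construction also works for infinite outputs. It follows that the full $\mso$
theory is decidable for every tree-automatic linear order, and for every tree
whose ancestor order is tree-automatic. This extends the recent solution of
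B\'ar\'any's problem on automatic $\omega$-words.

The proof rests on one combinatorial lemma, a form of Condorcet's paradox. We use
it to orient the edges of the input towards a node where the output can be cut in
a definable way. Each edge is reversed a bounded number of times.
\end{abstract}

\section{Introduction}

\emph{Set interpretations} ($\msosi$), introduced by Colcombet and
L\"oding~\cite{CL}, describe an output structure by formulas of monadic
second-order logic whose free variables range over sets of input nodes. Their
outputs can be exponentially large. By substitution, a \emph{first-order}
property of the output is an $\mso$ property of the input. Substitution does not
work for $\mso$ properties of the output, since these quantify over sets of sets.
So it is unclear whether set interpretations are \emph{regularity reflecting},
that is, whether inverse images of regular languages are effectively regular.

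Two recent results bear on this question. The first concerns \emph{tree-to-tree
Hennie machines} ($\THM$s): tree-walking transducers that may write on their
input, and that visit each input node a bounded number of times per output branch.

\begin{theorem}[{Dartois, Nguy\~{\^e}n \& Peyrat~\cite[\S5 and \S8]{DNP}}]
\label{thm:dnp}
Every total $\THM$ can be effectively translated to an $\msosi$. Moreover,
$\THM$s are regularity reflecting.
\end{theorem}

\begin{theorem}[{Colcombet, Lhote \& Ohlmann~\cite{CLO}}]\label{thm:clo}
Every \emph{string-to-string} $\msosi$ is the yield of a Hennie machine, and is
therefore regularity reflecting.
\end{theorem}

The inclusion in Theorem~\ref{thm:dnp} is strict: the output height of a $\THM$ is
linear in the input size, while that of a set interpretation may be exponential.
We show that one $\mso$ transduction ($\msot$) makes up the whole difference.

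\begin{theorem}\label{thm:finite}
For total functions between finite ranked trees, effectively,
\[ \msosi = \msot\circ\THM . \]
In particular, tree-to-tree set interpretations are regularity reflecting.
\end{theorem}

As in~\cite{DNP}, an interpretation must define the ancestor order of its output.
Defining the child relations alone does not ensure regularity reflection, even for
strings~\cite{BKL}.

\subparagraph{Infinite orders.}
A structure is \emph{tree-automatic} if its elements can be coded by finite trees
so that its domain and relations are recognized by tree automata. This includes
the (word-)automatic structures. The first-order theory of such a structure is
decidable, but its $\mso$ theory need not be: the infinite grid is automatic.
B\'ar\'any~\cite{Barany} proved $\mso$ decidability for a hierarchy of automatic
$\omega$-words, and raised the problem for all of them; see also~\cite{FLR}. This
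was settled in~\cite{CLO} by means of Theorem~\ref{thm:clo}. We allow tree
automata in the presentation, arbitrary order types, and branching.

\begin{theorem}\label{thm:infinite}
Given an $\mso$ sentence and a tree-automatic presentation of one of the following
structures, possibly with unary predicates, one can decide whether the structure
satisfies the sentence:
\begin{enumerate}
\item a linear order;
\item a rooted tree of height at most $\omega$, with finite or infinite branching,
  given by its ancestor order.
\end{enumerate}
\end{theorem}

The set quantifiers here range over all subsets. We know of no earlier proof even
for word-automatic linear orders. Particular $\mso$ properties of these, such as
being scattered or well-ordered, were shown decidable by Khoussainov, Rubin and
Stephan~\cite{KRS}, whereas their isomorphism problem is
$\Sigma^1_1$-complete~\cite{KLL}.

\subparagraph{The construction.}
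Both theorems come from a machine that cuts the output into smaller and smaller
regions, with one output branch for each region. Two things must be controlled:
the number of visits to each input node, and the complexity of the formula that
describes the current region. For each input edge we define a bounded sequence of
partitions of the output. The current region determines a position in this
sequence, whose parity orients the edge. The head follows the orientation to a
sink. There it finds a cut that can be defined from \emph{any element} of the
region, without reference to the earlier cuts.

The aim of enumerating a set interpretation by a Hennie machine is taken
from~\cite{CLO}, although we do not use Theorem~\ref{thm:clo}. Comparing elements
through finitely many types across a cut of the input is standard for automatic
orders~\cite{Delhomme}. Our Lemma~\ref{lem:condorcet} is in the spirit of the
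domination lemma of Boja\'nczyk, Kiefer and Lhote~\cite{BKL}. Cutting a tree into
contexts with one hole is the classical technique for balancing
formulas~\cite{Brent}, and infinite terms denoting generalized trees have been
studied by Courcelle~\cite{Courcelle}.

\subparagraph{Plan of the paper.}
After the preliminaries of \S\ref{sec:prelim}, we prove the combinatorial lemma in
\S\ref{sec:condorcet}. We apply it to an input edge in \S\ref{sec:edge} and to an
input node in \S\ref{sec:node}. The machine is built in \S\ref{sec:machine}, and
Theorems~\ref{thm:finite} and~\ref{thm:infinite} are deduced in
\S\ref{sec:consequences}.

\section{Notations \& preliminaries}\label{sec:prelim}

\subsection{Inputs and formulas}

We treat two cases together. Either the inputs are all finite trees over a ranked
alphabet, or the only input is the infinite complete binary tree $\Delta$. Formulas
\emph{about the input} are in weak $\mso$, so their set variables range over finite
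sets. \emph{Definable} means definable by such a formula, and \emph{bounded} means
bounded by a constant. These formulas and constants never depend on the input, and
they can always be computed.

Removing an input edge leaves two \emph{sides}: the \emph{upper} one, which
contains the root, and the \emph{lower} one. The \emph{far sides} of a node $v$ are
the sides of its incident edges that do not contain $v$. A \emph{star} is a list
$S_0,\dots,S_{d-1}$, with $d\geqslant1$, consisting either of the two sides of an
edge, or of the far sides of a node. In the second case that node is the
\emph{center} of the star.

\begin{claim}\label{clm:types}
For each formula $\varphi$, one can assign to each side, together with the
restrictions of the free variables to that side, one of a bounded number of
\emph{types}, so that the following holds. For any star, the truth of $\varphi$ is
determined by the types of its sides and the restrictions of the free variables to
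its center, if it has one.
\end{claim}
\begin{proof}
Take a deterministic bottom-up automaton for $\varphi$~\cite{TW}. On $\Delta$, it
assigns a fixed state to the subtrees that meet no free variable. The type of a
lower side is the state at its root. The type of an upper side is the set of
states of the missing subtree that lead to acceptance.
\end{proof}

\subsection{Meet-trees}

The following notion covers both ranked trees and linear orders.

\begin{definition}
A \emph{meet-tree} of arity $R\geqslant1$ is a nonempty set $O$, labeled by a finite
alphabet $\Gamma$, with pairwise disjoint relations $\prec_1,\dots,\prec_R$ such that:
\begin{itemize}
\item their union $\prec$ is a strict partial order, and each set
  $\anc(x)=\{z\mid z\preceq x\}$ is a chain;
\item any two elements $x,y$ have a greatest lower bound $x\wedge y$, their \emph{meet};
\item if $x\prec_i y$ and $x\prec_j y'$, then $i=j$ if and only if $y\wedge y'\neq x$.
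\end{itemize}
\end{definition}

In a ranked tree, $x\prec_i y$ means that $y$ lies in the $i$-th subtree of $x$.
The meet-trees of arity~1 are the labeled linear orders. We do not assume
well-foundedness.

A \emph{cone} is a possibly empty subset of $O$ closed under meets and under
passing to $\preceq$-larger elements. Examples are $\desc(x)=\{y\mid x\preceq y\}$
and the \emph{directions} $\dir_i(x)=\{y\mid x\prec_i y\}$. The least cone containing
a set $F$ is $\{z\mid \exists f,f'\in F: f\wedge f'\preceq z\}$, because the meet
of finitely many elements is the meet of two of them.

\begin{claim}\label{clm:cones}
Let $U$ and $U'$ be cones.
\begin{enumerate}
\item If $z\notin U$ and $z\prec_i u$ for some $u\in U$, then $U\subseteq\dir_i(z)$.
\item $U$ and $U'$ are nested or disjoint.
\item If they are nonempty and disjoint, then $m=u\wedge u'$ is the same for all
  $u\in U$ and $u'\in U'$, and the two cones lie in distinct directions of $m$.
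\end{enumerate}
\end{claim}
\begin{proof}
(1) Let $u_1\in U$. The element $u\wedge u_1$ of $U$ is comparable with $z$, as both
are in $\anc(u)$. Since $z\notin U$, we get $z\prec u\wedge u_1$, so $u$ and $u_1$
are in the same direction of $z$.

(2) Suppose $x\in U\cap U'$, $u\in U\setminus U'$ and $u'\in U'\setminus U$. Then
$u\wedge x\in U\setminus U'$ and $u'\wedge x\in U'\setminus U$. But these two
elements are comparable, and the larger one is in both cones.

(3) For any one choice of $u$ and $u'$, the element $m$ is in neither cone.
By~(1), each cone lies in one direction of $m$. These directions differ since
$u\wedge u'=m$, so all other choices give the same meet.
\end{proof}

A set is \emph{convex} if it is closed under meets, and contains $y$ whenever it
contains $x$ and $z$ with $x\preceq y\preceq z$. Cones and their complements are
convex, and so is any intersection of convex sets. The \emph{hull} of a nonempty
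finite set $F$ is the least convex set containing it, namely
$\{y\mid \exists f\in F:\bigwedge F\preceq y\preceq f\}$.

A cone \emph{splits} a set if it contains some of its elements but not all. To
\emph{cut} a set along a family of cones is to partition it, two elements being in
the same class when they belong to the same cones of the family. If the set is
convex, so are the classes.

For a cone $L$, let $L^{(0)}=L$. For $1\leqslant k\leqslant R$, let
$L^{(k)}=\dir_k(g)$ if $L$ has a least element $g$, and $L^{(k)}=\varnothing$
otherwise. Cutting along $L^{(0)},\dots,L^{(R)}$ \emph{isolates} the least element
of $L$, if there is one: no other element is in its class.

\subsection{Set interpretations}

Fix $c\in\mathbb N$. A \emph{coloring} of an input is a $c$-tuple of finite sets of
nodes. It is \emph{blank} on a side that meets none of these sets. A \emph{set
interpretation} $\cI$ consists of formulas that define, on each input $t$, a set
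$O$ of colorings, their labels, and relations $\prec_1,\dots,\prec_R$ on $O$. We
require the resulting structure $\cI(t)$ to be a meet-tree.

The total tree-to-tree interpretations of~\cite{DNP} are of this form, since
$\prec_i$ is first-order definable from the child and ancestor relations. For the
input $\Delta$, the structures that can be defined on colorings are, effectively,
the tree-automatic ones~\cite{CL}. We freely use the fact that first-order
formulas about $\cI(t)$ translate to formulas about $t$.

\begin{example}\label{ex:running}
On $\Delta$, let $O$ consist of the finite subsets of the leftmost branch $1^*$.
Identify such a set $x$ with the integer $\sum_{1^n\in x}(-2)^n$. This is a
bijection with $\mathbb Z$. The order of $\mathbb Z$ is definable: it suffices to
look at the deepest node where two sets differ, and at the parity of its depth.
\end{example}

\subsection{Hennie machines}

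We recall the model of~\cite[\S3]{DNP}. A configuration consists of a state, a head
position, and a memory symbol at each input node. There are finitely many states
and memory symbols. Initially the head is at the root and all nodes carry the same
symbol. A transition reads the state and the label and memory under the head, and
outputs a finite tree. Some leaves of this tree are instructions to write a symbol,
change state and move to a neighbor. The computation continues separately from
each such leaf, with its own copy of the memory. The machine is a $\THM$ if along
every branch of the computation, every input node is visited a bounded number of
times. The same definition makes sense on $\Delta$, where the output $\sem\cH(\Delta)$
is a limit and may be infinite.

We also let a machine stay in place, and let it test definable properties of the
input, the current memory and the head position. These \emph{lookaround} tests can
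be eliminated on finite inputs~\cite[\S3.5]{DNP}, and the same method works on
$\Delta$. Take the types of Claim~\ref{clm:types} for all the tests. On leaving a
node, the machine stores there the types of its far sides, and carries in its state
the type of the side that it is leaving. While the head is away, only the far side
that contains the head can change. So on arriving at a node, the machine knows the
types of all its far sides. For unvisited subtrees this requires an initial
traversal if the input is finite, whereas in $\Delta$ they all have the same
type. Finally, a stay is simulated by a trip to a neighbor and back. The number of
visits remains bounded.

\subsection{Terms for meet-trees}

A \emph{term} is a finite or infinite tree over the following symbols: $\bot$ of
rank 0, $\plug$ of rank 2, and the \emph{letters} $\gamma\in\Gamma$, all of rank $R$.
Each node also carries a bit that says whether it is \emph{open}. An open subterm
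is thought of as a context with one hole, and $\plug$ inserts its second argument
into the hole of its first. Nodes are addressed by words as usual, and $\leqslant$
is the prefix order.

\begin{definition}\label{def:val}
The \emph{value} $\val(\tau)$ of a term $\tau$ has the letter nodes of $\tau$ as
elements, with their labels. It satisfies $u\prec_i u'$ when
\begin{itemize}
\item either $ui\leqslant u'$,
\item or there is a $\plug$ node $p$ with $p1\leqslant u$ and $p2\leqslant u'$, such
  that all nodes on the path from $p1$ to $ui$, both included, are open.
\end{itemize}
\end{definition}

Thus $\val$ is an ordinary first-order interpretation in $(\tau,\leqslant)$.
Sections~\ref{sec:condorcet}--\ref{sec:machine} prove:

\begin{theorem}\label{thm:main}
From a set interpretation $\cI$, one can compute a $\THM$ $\cH$ such that
$\val(\sem\cH(t))\cong\cI(t)$ for every input $t$.
\end{theorem}

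There are finitely many inputs with a single node. Their outputs are finite, so
suitable terms can be built into the machine. From now on we fix $\cI$ and an input
with at least two nodes, and write $O$ for the output.

\section{A Condorcet cycle}\label{sec:condorcet}

The next lemma says that several increasing sequences cannot remain interleaved
for long, if each side of a star is unused by one of them.

\begin{lemma}\label{lem:condorcet}
For $0\leqslant i<d$, let a formula define a set of colorings $P_i(y)$ from a coloring
$y$ and some parameters. One can compute from these formulas a number $K$ such that,
for any input, any parameter values and any star $S_0,\dots,S_{d-1}$, there are no
colorings $y^i_m$ $(i<d,\ m<K)$ satisfying both of the following:
\begin{itemize}
\item $y^i_m$ is blank on $S_i$;
\item $P_i(y^i_m)\subsetneq P_j(y^j_n)$ for all $i,j$ and all $m<n$.
\end{itemize}
\end{lemma}
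\begin{proof}
Suppose that such colorings exist. Apply Claim~\ref{clm:types} to the formulas
$\varphi_{ij}(y,y')$ that express $P_i(y)\subsetneq P_j(y')$. If $K$ is large enough,
the pigeonhole principle and Ramsey's theorem give $d+1$ indices, which we rename
$0,\dots,d$ in increasing order, such that:
\begin{itemize}
\item the restriction of $y^i_m$ to the center, if there is one, does not depend on $m$;
\item for all $i,j,k$, the $\varphi_{ij}$-type of $(y^i_m,y^j_n)$ on $S_k$ is the same
  for all $m<n$.
\end{itemize}
The required $K$ depends only on $c$, $d$ and the number of types.

Let $h^i$ be the coloring that agrees with $y^i_{(i-k)\bmod d}$ on each $S_k$, and
with $y^i_0$ on the center. Put $j=(i+1)\bmod d$, and consider the pair $(h^i,h^j)$.
\begin{itemize}
\item On $S_k$ with $k\neq j$, it agrees with $(y^i_m,y^j_{m+1})$, where
  $m=(i-k)\bmod d<d-1$.
\item On $S_j$, it agrees with $(y^i_{d-1},y^j_0)$. Hence it agrees with
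  $(y^i_{d-1},y^j_d)$, as $y^j_0$ and $y^j_d$ are both blank there.
\end{itemize}
So $(h^i,h^j)$ has the same types as $(y^i_0,y^j_1)$, and the same restriction to
the center. Therefore $P_i(h^i)\subsetneq P_j(h^j)$. Letting $i$ range over
$0,\dots,d-1$ gives a cycle of strict inclusions, which is impossible.
\end{proof}

\section{The partitions of an input edge}\label{sec:edge}

Fix an input edge $e$. The \emph{leading side} at level $s\in\mathbb N$ is the upper
side of $e$ if $s$ is even, and its lower side if $s$ is odd.

\begin{definition}
We define partitions $\cP^e_0,\cP^e_1,\dots$ of $O$ into \emph{cells}, starting from
$\cP^e_0=\{O\}$. For a cell $C\in\cP^e_s$ and a coloring $y$, let $F_C(y)$ be the set
of elements of $C$ that agree with $y$ on the leading side at level $s$. When $s=0$,
we keep only those elements that are also blank on the lower side. Let $L_C(y)$ be
the least cone containing $F_C(y)$.

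The \emph{cuts of $C$} are the cones $L_C(y)^{(k)}$, for all $y$ and all
$0\leqslant k\leqslant R$. We obtain $\cP^e_{s+1}$ by cutting each cell of $\cP^e_s$
along its own cuts.
\end{definition}

A cell is always considered together with its edge and its level. We record three
immediate properties.
\begin{description}
\item[(P1)] Cells are convex. For each fixed $s$, the cell of $x$ in $\cP^e_s$ is
  definable from $e$ and $x$. So is each of its cuts, with $y$ as a further parameter.
\item[(P2)] The cut $L_C(y)^{(k)}$ depends only on the restriction of $y$ to the
  leading side.
\item[(P3)] If $x\in O$ is blank on the lower side of $e$, then $\{x\}\in\cP^e_1$.
\end{description}

\begin{example}
In Example~\ref{ex:running}, let $e$ be the edge from $1^{n-1}$ to $1^n$. The integers
that use only the first $n$ digits form an interval of length $2^n$. They are
singletons in $\cP^e_1$, whose other cells are two rays. Each ray consists of blocks
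of $2^n$ integers with the same higher digits. The partition $\cP^e_2$ separates the
blocks and isolates the least element of each. Then $\cP^e_3$ consists of singletons.
\end{example}

\begin{lemma}\label{lem:depth}
There is a bounded $D$ such that, for every edge $e$, all cells of $\cP^e_D$ are
singletons.
\end{lemma}
\begin{proof}
Let $S_0$ and $S_1$ be the upper and lower sides of $e$, and let $x\in O$. Given a
coloring $y$, let $z$ agree with $x$ on $S_i$ and with $y$ on $S_{1-i}$. Put
$P_i(y)=\anc(z\wedge x)$ if $z\in O$, and $P_i(y)=\varnothing$ otherwise. These sets
are definable with parameters $e$ and $x$. Take $K$ from Lemma~\ref{lem:condorcet}
and put $D=2K+2$.

Let $C_s$ be the cell of $x$ in $\cP^e_s$, and suppose that $C_D$ is not a singleton.
Starting with $z_D=x$, we choose for $s=D-1,\dots,1$ an element
\[ z_s\in F_{C_s}(x)\quad\text{such that}\quad z_s\wedge x\prec z_{s+1}\wedge x. \]
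To see that this is possible, let $g=z_{s+1}\wedge x$, which belongs to $C_{s+1}$ by
convexity. The cut $L=L_{C_s}(x)$ contains $x$, so it contains $C_{s+1}$. The element
$g$ is not least in $L$, since otherwise it would be isolated and $C_{s+1}$ would be
a singleton. Therefore $F_{C_s}(x)\not\subseteq\desc(g)$. Choose $z_s$ in
$F_{C_s}(x)\setminus\desc(g)$. As $z_s\wedge x$ and $g$ both lie in the chain
$\anc(x)$, we have $z_s\wedge x\prec g$.

For $i<2$ and $m<K$, the coloring $z_{2m+2+i}$ agrees with $x$ on $S_i$. Make it blank
on $S_i$ to obtain $y^i_m$. Then $P_i(y^i_m)=\anc(z_{2m+2+i}\wedge x)$. These sets
increase strictly with $2m+i$, contradicting the choice of $K$.
\end{proof}

\begin{definition}
Let $G\subseteq O$ have at least two elements. Its \emph{level} $\lev_e(G)<D$ is the
largest $s$ such that $G$ lies in one cell of $\cP^e_s$. The set $G$ \emph{orients} each
edge $e$ towards its leading side at level $\lev_e(G)$. A \emph{sink} of $G$ is an input
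node towards which all its incident edges are oriented.
\end{definition}

When $G$ shrinks, its levels can only increase. So along a decreasing sequence of
sets, each edge is reversed fewer than $D$ times.

\section{Finding a cut at a sink}\label{sec:node}

The goal of this section is the following statement.

\begin{proposition}\label{prop:sink}
One can compute a finite set $\Theta$ of \emph{tags} and, for each $\theta\in\Theta$, a
formula that defines a cone $U_\theta(v,x)$ from an input node $v$ and an element
$x\in O$, with the following property. If $G\subseteq O$ has at least two elements and
$v$ is a sink of $G$, then some tag $\theta$ \emph{applies} to $G$ at $v$, meaning
that $U_\theta(v,x)$ is the same cone for all $x\in G$, and that this cone splits $G$.
\end{proposition}

Fix a node $v$, with incident edges $e_0,\dots,e_{d-1}$ and corresponding far sides
$S_0,\dots,S_{d-1}$. For each $i$, fix a level $s_i<D$ at which the leading side of
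$e_i$ contains $v$, and a cell $C_i\in\cP^{e_i}_{s_i}$.

Call a subset of $O$ \emph{mixed} if, for every $i$, it is split by some cut of $C_i$.
A \emph{mixed hull} is a mixed set that is the hull of at most $2d$ elements. For a
convex set $X$, let $\nu(X)$ be the supremum of the sizes of families of pairwise
disjoint mixed hulls contained in $X$. A singleton is never mixed. If a convex set
$X$ is mixed, then $\nu(X)\geqslant1$: take the hull of two witnesses for each $i$.

\subsection{There are few disjoint mixed hulls}

\begin{claim}\label{clm:comb}
Among any $(R+1)^{2M}$ pairwise disjoint hulls, there are hulls $J_0,\dots,J_{M-1}$
such that, for some $w\in O$,
\[ z\wedge w\prec z'\wedge w\qquad\text{whenever } z\in J_m,\ z'\in J_n \text{ and } m<n. \]
\end{claim}
\begin{proof}
Let $\cJ_0$ be the given family. Given a nonempty $\cJ_n$, let $w_n$ be the meet of the
least elements of its members. At most one member contains $w_n$, and each of the
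others lies in a single direction of $w_n$. Let $\cJ_{n+1}$ consist of the members in
a most populated direction, so that $|\cJ_{n+1}|\geqslant(|\cJ_n|-1)/R$. By induction,
$|\cJ_n|\geqslant(R+1)^{2M-n}$ for $n\leqslant 2M$. We get
$w_0\prec\dots\prec w_{2M}$, and put $w=w_{2M}$.

Directions are closed under meets, so $\cJ_{n+1}\neq\cJ_n$. For each $n<2M$, pick
$J'_n\in\cJ_n\setminus\cJ_{n+1}$. At least $M$ of these hulls fall under the same one of
the following two cases, and we keep $M$ such hulls.
\begin{itemize}
\item $w_n\notin J'_n$. Then $J'_n$ and $w$ lie in different directions of $w_n$, so
  $z\wedge w=w_n$ for all $z\in J'_n$.
\item $w_n\in J'_n$. Let $m<n$ be two such indices, $z\in J'_m$ and $z'\in J'_n$. If
  $w_n\preceq z$, convexity would give $w_n\in J'_m$, contradicting disjointness. Hence
  $z\wedge w\prec w_n\preceq z'\wedge w$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:packing}
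There is a bounded $N$, independent of $v$, the $s_i$ and the $C_i$, such that
$\nu(O)\leqslant N$.
\end{lemma}
\begin{proof}
Suppose that $\nu(O)\geqslant(R+1)^{2M}$. Take mixed hulls $J_0,\dots,J_{M-1}$ and an
element $w$ as in Claim~\ref{clm:comb}. We show that $M$ is bounded.

For a cone $U$, let $\pi(U)=\anc(w)\cap\bigcap_{u\in U}\anc(u)$. Suppose that $U$ splits
a convex set $J$. Choose $u\in J\cap U$ and $z\in J\setminus U$. Replacing $z$ by
$z\wedge u$, we may assume $z\prec u$. Claim~\ref{clm:cones}(1) then gives
\[ \anc(z\wedge w)\subseteq\pi(U)\subseteq\anc(u\wedge w). \]
Consequently, if $U$ splits $J_m$ and $U'$ splits $J_n$ with $m<n$, then
$\pi(U)\subsetneq\pi(U')$.

For each $i$ and $m$, choose a cut $L_{C_i}(y^i_m)^{(k(i,m))}$ that splits $J_m$. The
leading side of $e_i$ is the complement of $S_i$, so by~(P2) we can take $y^i_m$ blank on
$S_i$. On at least $M/(R+1)^d$ of the indices $m$, the tuple $(k(i,m))_{i<d}$ has the same
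value $(k_i)_{i<d}$. On these indices, the colorings $y^i_m$ satisfy both conditions of
Lemma~\ref{lem:condorcet} for
\[ P_i(y)=\pi\bigl(L_{C_i}(y)^{(k_i)}\bigr). \]
These sets are definable, with parameters $v$, $w$ and one element of each $C_i$. The
formulas depend only on $d$, the $s_i$ and the $k_i$, for which there are boundedly many
choices. Hence $M$ is bounded.
\end{proof}

\subsection{Canonical cuts}

For a convex set $X$ with $\nu(X)\geqslant1$, define
\[ Z_X=\{h\in X\mid \nu(X\cap\desc(h))=\nu(X)\},\qquad
   \Lambda_X=\{y\in O\mid \forall h\in Z_X: h\preceq y\}. \]
The set $\Lambda_X$ is a cone.

\begin{lemma}\label{lem:canonical}
If $Y$ is a class obtained by cutting $X$ along
$\Lambda_X^{(0)},\dots,\Lambda_X^{(R)}$, then $\nu(Y)<\nu(X)$.
\end{lemma}
\begin{proof}
Let $p=\nu(X)$. The set $Z_X$ is a chain, since two incomparable elements would have
disjoint sets of descendants, giving $\nu(X)\geqslant2p$. Suppose that $Y$ contains $p$
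disjoint mixed hulls, and let $F\subseteq Y$ be the finite set of their generators.

If $Y$ is disjoint from $\Lambda_X$, each $f\in F$ lies outside $\desc(h_f)$ for some
$h_f\in Z_X$. Let $h$ be the largest of the $h_f$. The complement of $\desc(h)$ is convex
and contains $F$, so it contains the $p$ hulls. There are $p$ more in $X\cap\desc(h)$,
a contradiction.

Otherwise $Y\subseteq\Lambda_X$. The element $g=\bigwedge F$ of $Y$ belongs to $Z_X$, since
the $p$ hulls lie in $\desc(g)$. It is therefore the least element of $\Lambda_X$. So it is
isolated and $Y=\{g\}$, which contains no mixed hull.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sink}]
For $v$, $s_i$ and $C_i$ as above, define partitions of $O$ into convex classes as
follows. Let $\cQ_0=\{O\}$. Obtain $\cQ_{j+1}$ by cutting each class $X$ of $\cQ_j$ with
$\nu(X)\geqslant1$ as in Lemma~\ref{lem:canonical}. By Lemmas~\ref{lem:packing}
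and~\ref{lem:canonical}, all classes of $\cQ_N$ have $\nu=0$, so none is mixed.

For fixed $p$ and definable $X$, the condition $\nu(X)\geqslant p$ is definable, by
quantifying over $2dp$ generators. Since $\nu\leqslant N$, the sets $Z_X$ and $\Lambda_X$
are definable too. By induction, for each $j\leqslant N$, the class of $x$ in $\cQ_j$ is
definable from $x$, $v$ and one element of each $C_i$.

A tag is a tuple $\theta=(s_0,\dots,s_{d-1},j,k)$, where $d$ is a possible degree,
$s_i<D$, $j<N$ and $k\leqslant R$. Given $v$ and $x$, let $C_i$ be the cell of $x$ in
$\cP^{e_i}_{s_i}$, and let $X$ be the class of $x$ in the resulting $\cQ_j$. Put
$U_\theta(v,x)=\Lambda_X^{(k)}$. If the degree or the parities in $\theta$ do not fit $v$,
or if $\nu(X)=0$, put $U_\theta(v,x)=\varnothing$ instead.

Now let $v$ be a sink of $G$, and take $s_i=\lev_{e_i}(G)$. All elements of $G$ have the
same cells $C_i$, and $G$ is mixed by the maximality of the $s_i$. Hence $G$ is not
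contained in a class of $\cQ_N$. Let $j<N$ be largest such that $G$ lies in a class $X$ of
$\cQ_j$. Then some $\Lambda_X^{(k)}$ splits $G$, and the corresponding tag applies.
\end{proof}

\section{From set interpretations to THMs}\label{sec:machine}

We first describe the computation in terms of subsets of $O$. We then check that a
$\THM$ can carry it out, and that its output is correct.

\subsection{The procedure}

Each branch of the computation maintains three sets: a \emph{region} $G$, a \emph{hole}
$H$ and a \emph{witness} $W$. They satisfy the following invariant:
\begin{quote}
$H$, $W$ and $G\cup H$ are cones, $G\cap H=\varnothing$, $W\subseteq H$, and $W$ is empty
only if $H$ is.
\end{quote}
Initially $G=O$, $H=W=\varnothing$, and the head is at the root. The subterm produced from
such a triple is marked open exactly when $H\neq\varnothing$. We write $\call{Y}{H'}{W'}$ for
the instruction to continue at the same input node, with region $G\cap Y$, hole $H'$ and
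witness $W'$. With the head at $v$, one step does the following.

\begin{description}
\item[Empty region.] If $G=\varnothing$, output $\bot$.

\item[Singleton.] If $G=\{m\}$, output $\gamma(\bot,\dots,\bot)$, where $\gamma$ is the label
  of $m$. The $k$-th leaf is open if and only if $W$ meets $\dir_k(m)$.

\item[Move.] If $|G|\geqslant2$ and $v$ is not a sink of $G$, move along the first incident
  edge that is oriented away from $v$.

\item[Split.] Otherwise take the first tag that applies to $G$ at $v$, and let $U$ be its
  cone. By Claim~\ref{clm:cones}(2), $U\subseteq G\cup H$, and $U$ either contains $H$ or is
  disjoint from it.
  \begin{enumerate}
  \item If $W\subseteq U$, then $H\subseteq U$. Output
    \[ \plug\bigl(\call{O\setminus U}{U}{U},\ \call{U}{H}{W}\bigr). \]
  \item Otherwise $U$ and $H$ are nonempty and disjoint. Let $m$ be the meet of an element
    of $U$ and an element of $W$. By Claim~\ref{clm:cones}(3), $m$ does not depend on these
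    choices, and $U\subseteq\dir_a(m)$ and $H\subseteq\dir_b(m)$ for some $a\neq b$. In
    particular $m\in G$. Let $\gamma$ be its label, and output
    \[ \plug\bigl(\call{O\setminus\desc(m)}{\desc(m)}{U},\ \gamma(\rho_1,\dots,\rho_R)\bigr), \]
    where
    \begin{align*}
      \rho_a&=\plug\bigl(\call{\dir_a(m)\setminus U}{U}{U},\
                         \call{U}{\varnothing}{\varnothing}\bigr),\\
      \rho_b&=\call{\dir_b(m)}{H}{W},\\
      \rho_k&=\call{\dir_k(m)}{\varnothing}{\varnothing}\qquad\text{for }k\notin\{a,b\}.
    \end{align*}
    The node labeled $\gamma$ is open, and the root of $\rho_a$ is not.
  \end{enumerate}
\end{description}

Every instruction preserves the invariant. Indeed, the union of the new region and the
new hole is one of the cones $G\cup H$, $U$ and $\dir_k(m)$. When a letter node is produced
for an element $m$, we say that $m$ is \emph{emitted}. In each split, the new regions
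partition the elements of $G$ that are not emitted.

\begin{lemma}\label{lem:visits}
Along each branch, the number of steps at each input node is bounded. Every element of
$O$ is emitted exactly once, after finitely many steps.
\end{lemma}
\begin{proof}
Regions decrease along a branch. Two consecutive crossings of an edge go in opposite
directions, so its level increases between them. Thus it is crossed at most $D$ times.

After a split at $v$ with tag $\theta$ and cone $U$, each new region is inside $U$ or
disjoint from $U$. We still have $U_\theta(v,x)=U$ for all its elements. So $\theta$ never
applies at $v$ again on that branch, and at most $|\Theta|$ splits take place at $v$. This
proves the first statement.

For $x\in O$, follow the unique branch whose regions contain $x$. Suppose that $x$ is blank
on the lower side of an edge. By~(P3), every region that contains $x$ and another element
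has level 0 at that edge, and orients it upwards. The head therefore stays among the root
and the ancestors of the nodes that occur in $x$. This is a finite set, so the branch is
finite. It can only end with the emission of $x$.
\end{proof}

In particular, no branch makes infinitely many consecutive moves, so the procedure
produces a well-defined term $\tau$ even on $\Delta$.

\subsection{Representing the region in memory}

\begin{lemma}\label{lem:implementation}
The procedure can be carried out by a $\THM$ with lookaround.
\end{lemma}
\begin{proof}
Each move or split appends an \emph{entry} to a log at the current input node. The entry
records where the head came from and where it goes. For a split, it also records the tag
and the instruction followed by this branch, including the indices $a$, $b$ and $k$ where
relevant. By Lemma~\ref{lem:visits}, logs have bounded length, so they can serve as memory
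symbols. Whether $H$ is empty is kept in the state.

An entry is identified by a node and a bounded index. The successor of a split entry is
the next entry at the same node. The successor of the $n$-th entry that leaves $v$ for
$v'$ is the $n$-th entry at $v'$ that arrives from $v$. Thus the successor relation is
definable from the memory. So is its transitive closure, the chronological order on the
finitely many entries.

The instruction recorded in a split entry $\epsilon$ specifies a set $Y_\epsilon(U,W)$
that is first-order definable from the cones $U$ and $W$. We take this set to be empty
if its definition does not make sense for the given arguments. The instruction also
either \emph{keeps} the witness, \emph{sets} it to $U$, or \emph{clears} it. For $x\in O$, put:
\begin{itemize}
\item $U_\epsilon(x)=U_\theta(v,x)$, where $\epsilon$ is stored at $v$ and has tag $\theta$;
\item $W_\epsilon(x)=U_{\epsilon'}(x)$, if the latest entry $\epsilon'$ before $\epsilon$
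  that sets or clears the witness is one that sets it. If that entry clears the witness,
  or if there is no such entry, then $W_\epsilon(x)=\varnothing$.
\end{itemize}
We claim that at all times
\begin{equation}\label{eq:region}
  G=\bigl\{x\in O\bigm| x\in Y_\epsilon(U_\epsilon(x),W_\epsilon(x))
  \text{ for every split entry }\epsilon\bigr\}.
\end{equation}
We argue by induction on the number of splits. Adding an entry $\epsilon$ does not change
the conditions for earlier entries. Let $x$ satisfy these, so that it belongs to the region
just before $\epsilon$, and hence to all earlier regions. Every tag used so far applied to a
region containing $x$. Therefore $U_\epsilon(x)$ and $W_\epsilon(x)$ are the actual cone and
witness of the step that writes $\epsilon$. The new condition then says exactly that $x$ is
in the new region.

The right-hand side of~\eqref{eq:region} is defined by a single formula over the input and
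the memory, however many splits have occurred. If $G$ is nonempty, the current witness is
definable in the same way from any $x\in G$. Apart from the bit kept in the state, each
decision of the procedure is a definable property of $G$, $W$ and $v$. So it is a
lookaround test.
\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
Mapping each letter node of $\tau$ to the element that it emits is an isomorphism from
$\val(\tau)$ to $O$.
\end{lemma}
\begin{proof}
The map is a label-preserving bijection by Lemma~\ref{lem:visits}. We attach a region $G_p$
and a hole $H_p$ to every node $p$ of $\tau$. The root of the output of a step gets the region
and hole of that step. In the second kind of split, the letter node gets
$(\desc(m)\setminus H,H)$, and the root of $\rho_a$ gets $(\dir_a(m),\varnothing)$. In the
singleton case, the $k$-th leaf gets $(\varnothing,\dir_k(m))$. Note that in this case
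$H=\desc(m)\setminus\{m\}$, since the meet of $m$ with an element of $H$ lies in $G\cup H$ but
not in $H$. By Claim~\ref{clm:cones}(1), $H$ lies in one direction of $m$.

By inspection, $p$ is open if and only if $H_p\neq\varnothing$, the elements emitted in the
subterm at $p$ are those of $G_p$, and:
\begin{itemize}
\item at a $\plug$ node, $H_{p1}=G_{p2}\cup H_{p2}\neq\varnothing$ and $H_{p2}=H_p$;
\item at a letter node emitting $m$, the hole $H_p$ lies in one direction of $m$, and for each
  $k$ we have $H_{pk}=H_p\cap\dir_k(m)$ and $G_{pk}\cup H_{pk}=\dir_k(m)$.
\end{itemize}

Let $u$ emit $m$. We first show that for $p\leqslant u$ and $z\in H_p$,
\begin{equation}\label{eq:open}
  m\prec_i z\iff\text{all nodes on the path from $p$ to $ui$ are open}.
\end{equation}
For $p=u$, this follows from the second item. Otherwise let $p'$ be the child of $p$ towards
$u$. If $p'$ is open, then $H_p\subseteq H_{p'}$, and we conclude by induction. If it is not,
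then $p$ is a letter node, and $G_{p'}$ is a cone that contains $m$ but not $z$. Both sides
of~\eqref{eq:open} are then false.

Now let $u'\neq u$ emit $m'$, and let $p$ be the longest common prefix of $u$ and $u'$.
\begin{itemize}
\item If $p=u$, then $m\prec_i m'$ if and only if $ui\leqslant u'$.
\item If $p=u'$, then $m'\prec m$. If $p$ is any other letter node, then $m$ and $m'$ are
  incomparable.
\item If $p$ is a $\plug$ node and $p2\leqslant u$, then the cone $H_{p1}$ contains $m$ but not
  $m'$, so $m\not\prec m'$.
\item If $p$ is a $\plug$ node and $p1\leqslant u$, then $m'\in H_{p1}$, and
  \eqref{eq:open} applies at $p1$.
\end{itemize}
In all cases we recover Definition~\ref{def:val}.
\end{proof}

Lemmas~\ref{lem:implementation} and~\ref{lem:correct} prove Theorem~\ref{thm:main}.

\section{Consequences}\label{sec:consequences}

\subsection{Finite trees}

On terms whose value is a finite ranked tree, $\val$ is an $\mso$ transduction: the $i$-th
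child of $x$ is the least element of $\dir_i(x)$. So Theorem~\ref{thm:main} gives
$\msosi\subseteq\msot\circ\THM$. Both factors reflect regularity, the transduction by
substitution of formulas and the machine by Theorem~\ref{thm:dnp}. Hence so do set
interpretations. This extends to formulas with free variables.

\begin{corollary}\label{cor:backward}
Given a tree-to-tree set interpretation $\cI$ and an $\mso$ formula $\psi(z_1,\dots,z_n)$
about its output, with first-order free variables, the relation
$\cI(t)\models\psi(x_1,\dots,x_n)$ on colorings $x_1,\dots,x_n$ of $t$ is definable.
\end{corollary}
\begin{proof}
View $(t,x_1,\dots,x_n)$ as a tree over a larger alphabet. A set interpretation maps it to
$\cI(t)$ with a mark $i$ on the node $x_i$, if there is such a node. The marked trees that
carry all $n$ marks and satisfy $\psi$ form a regular language. Its inverse image is
effectively regular, hence definable.
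\end{proof}

It follows that $\msosi$ is closed under postcomposition by $\mso$ transductions. Indeed, an
output node of the composite is a coloring together with a copy number, which can be stored
at the root in additional sets. The domain, labels, child relations and ancestor order are
$\mso$-definable in the intermediate tree, and Corollary~\ref{cor:backward} translates these
definitions. By Theorem~\ref{thm:dnp}, we obtain $\msot\circ\THM\subseteq\msosi$. This
completes the proof of Theorem~\ref{thm:finite}.

\begin{remark}
For $R=1$, the second kind of split never occurs, and $\val$ reads the letters of $\tau$ from
left to right. So every tree-to-string set interpretation is the yield of a $\THM$, which
contains Theorem~\ref{thm:clo}.
\end{remark}

In~\cite[\S10]{DNP}, the class $\twt\circ\THM$, where $\twt$ stands for tree-walking
transducers, is proposed as a tree counterpart of the Ariadne transducers of~\cite{CLO}.
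It does contain all set interpretations.

\begin{corollary}
$\msosi\subseteq\twt\circ\THM$.
\end{corollary}
\begin{proof}
We evaluate $\tau$ with two states. At a node $p$, the state \emph{down} produces the subtree
$G_p\cup H_p$ of the output, and the state \emph{up} produces $H_p$. Start in state \emph{down}
at the root. In this state, go to the first child of a $\plug$; at a letter $\gamma$, output
$\gamma$ and go to the children for its nonempty directions; at a leaf, switch to \emph{up}.
In state \emph{up}, climb until reaching a $\plug$ from its first child, and then go to its
second child in state \emph{down}. Correctness follows from the two itemized identities on
$G_p$ and $H_p$ in the proof of Lemma~\ref{lem:correct}. Each branch terminates, as it
advances in the left-to-right traversal of $\tau$.
\end{proof}

\subsection{Tree-automatic structures}

We use two published results. A \emph{tree stack automaton}, in the tree-generating form
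of Clairambault and Murawski, is a deterministic finite-state machine that reads and writes
an initially blank infinite tree by local moves, and that copies this memory when its output
branches. It is \emph{restricted} if, on each branch, each memory node is entered from its
parent a bounded number of times.
\begin{itemize}
\item From a restricted tree stack automaton and its bound, one can compute a higher-order
  recursion scheme that generates the same tree. The construction of~\cite[\S5]{CM} gives a
  scheme with linear types, which translates to an ordinary one~\cite{CGM}.
\item Given a recursion scheme and an $\mso$ sentence, one can decide whether the generated
  tree satisfies the sentence~\cite{Ong}.
\end{itemize}

\begin{corollary}\label{cor:scheme}
Every tree-automatic meet-tree is, effectively, $\mso$-interpretable in a tree generated by a
recursion scheme. Its $\mso$ theory is therefore decidable, uniformly in the presentation.
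\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the input $\Delta$. Once its transitions are broken into
elementary steps, a $\THM$ on $\Delta$ is a restricted tree stack automaton, and our bound is
computable. Sets of elements of $\val(\tau)$ are sets of nodes of $\tau$, so
Definition~\ref{def:val} translates $\mso$ sentences about the former into $\mso$ sentences
about the latter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Unary predicates can be treated as labels. A nonempty linear order is a meet-tree of arity~1,
so Corollary~\ref{cor:scheme} applies to it.

Now consider a rooted tree with strict ancestor order $<$. Colorings of $\Delta$ have a
definable linear order $\lhd$: compare them at the lexicographically first of the finitely
many nodes where they differ. Let $\prec_1$ be $<$. Let $x\prec_2 y$ when $x'\leqslant y$ for
some sibling $x'$ of $x$ with $x\lhd x'$.

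These definable relations form a meet-tree of arity~2. The set $\anc(y)$ consists of the
nodes $y'\leqslant y$ and their $\lhd$-smaller siblings, and it is ordered first by depth and
then by $\lhd$. If $x$ and $y$ are incomparable for $<$, their meet is the $\lhd$-smaller of
the two distinct siblings from which they descend. So two elements in the same direction of a
node have their meet in that direction, while elements in different directions meet at the
node. Corollary~\ref{cor:scheme} applies, and the original tree is the reduct to $\prec_1$.
\end{proof}

\section{Future work}

We have made no attempt to optimize the translation. Its constants come from automata for
formulas whose quantifier depth itself depends on earlier constants. It would be useful to
know whether an elementary bound holds when the interpretation is given by automata. Our
termination argument uses the finiteness of colorings, so it does not cover
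$\omega$-automatic structures. Finally, two questions of~\cite{DNP} are not addressed here:
whether equivalence of $\THM$s is decidable, and whether some $\THM$ lies outside the
composition hierarchy of macro tree transducers.

\end{document}
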